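\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\title[Fixed point sets in spherical buildings]
{Fixed point sets in spherical buildings and $G$-complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fixed point set of an arbitrary group of isometries of an
arbitrary spherical building is either completely reducible or has
circumradius at most $\pi/2$. This answers a question of Kleiner and Leeb for
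all fixed point sets. We obtain the same dichotomy for all top-dimensional
convex subcomplexes in simply laced type, including $E_6$, $E_7$ and $E_8$.
Both results sharpen Tits' Centre Conjecture for the sets concerned, and the
proofs use neither that conjecture nor geometric invariant theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Delta$ be a spherical building, equipped with its angular metric. A
closed convex subset $\Sigma$ of $\Delta$ is called \emph{completely
reducible} (cr) if each of its points has an opposite in $\Sigma$. This notion
is due to Serre \cite{serre}, and its basic instance is the fixed point set
$\Delta^H$ of a group $H$. If $\Delta$ is the building of a connected
reductive group $G$ and $H \subseteq G$, then $\Delta^H$ is cr precisely when
$H$ is $G$-completely reducible ($G$-cr). Subgroups of a non-connected
reductive group, as studied in \cite{BHMR}, fit into the same picture once $H$
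is allowed to permute types. So do groups which involve automorphisms of the
ground field.

A central problem in this subject is to describe what happens when complete
reducibility fails. Tits' Centre Conjecture predicts that $\Sigma$ then has a
point fixed by all of its symmetries. For subcomplexes of thick buildings this
was established, one type at a time, in \cite{MT}, \cite{LRC} and \cite{RC1};
see also \cite{MW}. Kleiner and Leeb \cite[Question 1.5]{KL2} asked whether
there is a metric reason for it: does a convex subset which is not cr have
circumradius at most $\pi/2$? By a result of Balser and Lytchak \cite{BL},
such a bound yields a point fixed by every isometry of $\Sigma$.

Our main result answers this question for all fixed point sets.

\begin{ThmA}[Theorem \ref{thm:fixed}]
Let $H$ be any group of isometries of a spherical building $\Delta$. If
$\Delta^H$ is not completely reducible, then there is a point
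$\xi \in \Delta^H$, fixed by every isometry of $\Delta^H$, such that
$d(\xi,y) \leq \pi/2$ for all $y \in \Delta^H$.
\end{ThmA}

There is no hypothesis on the type or thickness of $\Delta$ or on the
dimension of $\Delta^H$. The group $H$ need not be algebraic and need not
preserve types. One consequence is that, in the definition of $G$-complete
reducibility, ``opposite'' may be replaced with ``at an obtuse angle''
(Corollary \ref{cor:obtuse}).

Our second result concerns subcomplexes which need not be fixed point sets.

\begin{ThmB}[Theorem \ref{thm:ADE}]
Let $\Delta$ be a spherical building of simply laced type and let $\Sigma$ be
a convex subcomplex containing a chamber. If $\Sigma$ is not completely
reducible, then there is a point $\xi \in \Sigma$, fixed by every isometry of
$\Sigma$, such that $d(\xi,y) \leq \pi/2$ for all $y \in \Sigma$.
\end{ThmB}

The closest earlier work is that of Ramos-Cuevas \cite{RC2}. He obtained the
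bound $\pi/2$ for the fixed point set of a \emph{single} isometry in two
cases: when that set is top-dimensional, and when the isometry preserves types
and $\Delta$ has no factor of type $F_4$, $E_6$, $E_7$ or $E_8$. He deduced it
for a group $H$ when $\Delta^H$ is top-dimensional and some element of $H$
already has a fixed point set which is not cr. He also treated convex
subcomplexes in type $A_n$ and top-dimensional ones in type $D_n$. So among
irreducible buildings, Theorem B is new in types $E_6$, $E_7$ and $E_8$.

For a subgroup of a reductive group over an algebraically closed field, the
bound can be extracted from the optimality theory of Kempf \cite{kempf} and
Rousseau \cite{rousseau}, as developed in \cite{GIT} and \cite{BMRstrong}.
That theory rests on orbit closures, which are not available for a general
group of isometries (cf.\ Example \ref{ex:difference}). We borrow from it the
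idea of minimizing the norm among vectors which destabilize at a prescribed
speed. The idea of measuring depth in a convex subset by the values of roots
appears in \cite{RC2} and, in the language of modular lattices, in the weight
filtration of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}. The new
steps here are Propositions \ref{prop:transport} and \ref{prop:gallery}. Each
shows that an apartment which witnesses the depth of a point can be replaced,
without loss of depth, with one passing through any other prescribed point of
the convex set.

We do not settle the Centre Conjecture for arbitrary convex subsets, nor the
question of Kleiner and Leeb for arbitrary subcomplexes. Example \ref{ex:B2}
shows where the proof of Theorem B stops.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}
We regard a spherical building $\Delta$ as a CAT(1) space, as in
\cite[\S 3]{KL1}; it need not be thick. For the combinatorial theory we refer
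to \cite{AB}. We write $X$ for the Euclidean cone over $\Delta$, with apex
$0$, and identify $\Delta$ with the unit sphere of $X$. The space $X$ is
CAT(0), and isometries of $\Delta$ extend to $X$.

By apartments, half-apartments, chambers and cells of $X$ we mean the cones
over the corresponding closed subsets of $\Delta$. Each apartment is a
Euclidean vector space, and any two cells lie in a common apartment. For
$x,y \in X$ we compute $x+y$ and $\langle x,y \rangle$ in any apartment
containing both points. The results do not depend on the apartment, since
$x+y$ is twice the midpoint of $x$ and $y$, and $\langle x,y \rangle$ is
determined by $|x|$, $|y|$ and the distance from $x$ to $y$. We call $x$ and
$y$ \emph{opposite} if $x+y = 0$. The notation $-x$ always refers to a chosen
apartment.

\subsection{Complete reducibility}
A subset $\Sigma$ of $\Delta$ is \emph{convex} if it contains the geodesic
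between any two of its points which are not opposite. Equivalently, the cone
$C \subseteq X$ over $\Sigma$ satisfies $C + C \subseteq C$. We define
$\dim C$ to be the largest dimension of $C \cap A$, where $A$ runs over the
apartments of $X$, and we put $\dim \Sigma = \dim C - 1$. The
\emph{circumradius} of a non-empty $\Sigma$ is
$\inf_{x \in \Sigma} \sup_{y \in \Sigma} d(x,y)$.

If $H$ is a group of isometries of $\Delta$, then $\Delta^H$ is closed and
convex, with cone $X^H$. If $H$ acts simplicially, then $\Delta^H$ is a
subcomplex of the barycentric subdivision, and $\dim \Delta^H$ is its usual
dimension.

We need two facts from \cite[Lem.\ 3.1, Prop.\ 1.4]{BL}.

\begin{thm} \label{thm:BL}
Let $Y$ be a complete CAT(1) space of finite dimension $n$.
\begin{itemize}
\item[(i)] If $Y$ contains an isometric copy $S$ of the unit $n$-sphere, then
every point of $Y$ is at distance at least $\pi$ from some point of $S$.
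\item[(ii)] If $Y$ has circumradius at most $\pi/2$, then $Y$ has a
circumcentre which is fixed by every isometry of $Y$.
\end{itemize}
\end{thm}

\subsection{A criterion for small circumradius}
Both of our theorems come from the following observation. The set $K$ in it is
not required to be convex.

\begin{lem} \label{lem:criterion}
Let $\Sigma$ be a convex subset of $\Delta$ with cone $C$. Suppose that
$K \subseteq C$ is non-empty, that $m := \inf_{x \in K} |x| > 0$, and that
$K + C$ is contained in the closure of $K$. Then $\Sigma$ has circumradius at
most $\pi/2$.
\end{lem}

\begin{proof}
Let $x \in K$ and $y \in \Sigma$, and put $t = -\langle x,y \rangle$. If
$t > 0$, then $ty \in C$, so $m^2 \leq |x+ty|^2 = |x|^2 - t^2$. Hence in every
case
\[
\cos d(x/|x|,y) = -t/|x| \geq -\sqrt{1 - m^2/|x|^2}.
\]
The right-hand side is independent of $y$ and tends to $0$ as $|x| \to m$.
\end{proof}

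\section{Root groups}
\label{sec:roots}

In this section $\Delta$ is thick and irreducible of rank at least $3$. Then
$\Delta$ has type $A_n$, $B_n$, $D_n$, $E_n$ or $F_4$ and satisfies the
Moufang condition \cite{tits}, \cite{TW}. Let $\Gamma$ be the group of all
simplicial automorphisms of $\Delta$, except that in type $F_4$ we admit only
the type-preserving ones.

Fix an apartment $A$ of $X$. The root groups of $\Delta$ satisfy commutator
relations of Chevalley type; see \cite[\S 3]{timm}, and \cite{titsroot} for
the underlying result in rank $2$. Precisely, there is a crystallographic,
possibly non-reduced, root system $\Phi = \Phi(A)$ of linear forms on $A$,
whose kernels are the walls, and there are subgroups $U_\alpha$ of $\Gamma$
for $\alpha \in \Phi$, with the following properties.
\begin{itemize}
\item[(R1)] If $\alpha/2 \notin \Phi$, then $U_\alpha$ is the root group of
the half-apartment $\{\alpha \geq 0\}$. If $2\alpha \in \Phi$, then
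$U_{2\alpha} \subseteq U_\alpha$. In particular, every $U_\alpha$ fixes
$\{\alpha \geq 0\}$ pointwise.
\item[(R2)] If $\beta$ is not a negative multiple of $\alpha$, then
\[
[U_\alpha,U_\beta] \subseteq
\langle U_{i\alpha+j\beta} \mid i,j \in \ZZ_{>0},\ i\alpha+j\beta \in \Phi \rangle.
\]
\end{itemize}
As usual (cf.\ \cite[6.1.6]{BT}), (R1) and (R2) imply:
\begin{itemize}
\item[(R3)] Let $\Psi$ be a closed subset of a positive system of $\Phi$. Each
element of $\langle U_\alpha \mid \alpha \in \Psi \rangle$ is uniquely a
product, in any prescribed order, of elements of the groups $U_\alpha$ with
$\alpha \in \Psi$ and $\alpha/2 \notin \Psi$.
\end{itemize}

The stabilizer $\Gamma_A$ of $A$ preserves $\Phi$; this is the reason for our
convention in type $F_4$. We may assume that $gU_\alpha g^{-1} = U_{g\alpha}$
for all $g \in \Gamma_A$. For indivisible roots this is automatic. For the
others, note that each $g \in \Gamma_A$ gives a family
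$(g^{-1}U_{g\alpha}g)_{\alpha}$ satisfying (R1) and (R2). By the uniqueness in
(R3), the intersection of these families again satisfies (R1) and (R2), and we
use it in place of the original family. As $\Gamma$ is transitive on
apartments, we can now transport $\Phi$ and the $U_\alpha$ to all apartments,
compatibly with the action of $\Gamma$.

Let $P_x$ denote the stabilizer of $x \in X$ in $\Gamma$. For $x \in A$ and
$r \geq 0$, set
\[
U_{x,r} = \langle U_\alpha \mid \alpha \in \Phi(A),\ \alpha(x) > r \rangle,
\qquad U_x = U_{x,0}.
\]
These groups fix a neighbourhood of $x$ in $A$. We use two more standard
properties of Moufang buildings; see \cite[Ch.\ 7]{AB} and \cite[Ch.\ 6]{ronan}.
\begin{itemize}
\item[(R4)] The group $U_x$ acts simply transitively on the points opposite
$x$. For $x$ in the interior of a chamber $c$, it follows that $U_x$ is
transitive on the apartments containing $c$.
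\item[(R5)] The group $\langle U_\alpha \mid \alpha(x) \geq 0 \rangle$ is
transitive on the apartments containing $x$.
\end{itemize}

\begin{lem} \label{lem:filtration}
Let $x,y \in A$ and $r \geq 0$.
\begin{itemize}
\item[(i)] The group $U_{x,r}$ is normal in $P_x$ and does not depend on $A$.
Moreover, $gU_{x,r}g^{-1} = U_{gx,r}$ for all $g \in \Gamma$.
\item[(ii)] Each $u \in U_{x,r}$ can be written as $u = u^-u^+$, with
$u^- \in U_{x,r} \cap U_{-y}$ and $u^+ \in U_{x+y,r} \cap P_y$.
\end{itemize}
\end{lem}

\begin{proof}
(i). By (R5), $P_x$ is generated by $P_x \cap \Gamma_A$ and the groups
$U_\alpha$ with $\alpha(x) \geq 0$. The first of these permutes the groups
$U_\beta$ with $\beta(x) > r$. If $\alpha(x) \geq 0$ and $\beta(x) > r$, then
$\beta$ is not a negative multiple of $\alpha$, and $(i\alpha+j\beta)(x) > r$
for all $i,j \geq 1$. So $U_\alpha$ normalizes $U_{x,r}$, by (R2). This proves
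normality. The other assertions follow, as $P_x$ is transitive on the
apartments containing $x$.

(ii). Apply (R3) to $\Psi = \{\alpha \mid \alpha(x) > r\}$, listing first the
roots with $\alpha(y) < 0$. Their root groups lie in $U_{-y}$. The remaining
roots satisfy $\alpha(y) \geq 0$ and $\alpha(x+y) > r$, so their root groups
lie in $U_{x+y,r} \cap P_y$.
\end{proof}

\section{Fixed point sets}
\label{sec:fixed}

\subsection{The irreducible case}
We keep the notation of Section \ref{sec:roots}. Let $H$ be a subgroup of
$\Gamma$ such that $\Delta^H$ is not cr. Put $C = X^H$ and $n = \dim C$. Then
$n \geq 1$, since the empty set is cr. For a subset $F$ of $X$, let $Z(F)$
denote its pointwise stabilizer in $\Gamma$.

\begin{defn}
Let $A$ be an apartment, let $F \subseteq A$ be a linear subspace of dimension
$n$, and let $x \in F$. The triple $(A,F,x)$ is \emph{adapted} if
\[
H \subseteq U_{x,1}\, Z(F).
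\]
It is \emph{generic} if every root of $A$ which vanishes at $x$ vanishes on
$F$. We let $K$ be the set of all points $x$ which occur in a generic adapted
triple.
\end{defn}

\begin{lem} \label{lem:adapted}
The following hold.
\begin{itemize}
\item[(i)] If $(A,F,x)$ is adapted, then $C$ contains a neighbourhood of $x$
in $F$, and $x$ lies in the closure of $K$.
\item[(ii)] The set $K$ is non-empty.
\item[(iii)] We have $\inf_{x \in K} |x| > 0$.
\end{itemize}
\end{lem}

\begin{proof}
(i). If $x' \in F$ is close enough to $x$, then $U_{x,1} \subseteq U_{x',1}$,
so $(A,F,x')$ is adapted. Both $U_{x',1}$ and $Z(F)$ fix $x'$, whence
$x' \in C$. The points $x'$ for which $(A,F,x')$ is generic are dense in $F$.

(ii). Choose $A$ with $\dim (C \cap A) = n$. Let $F$ be the span of
$C \cap A$, and let $x$ be an interior point of $C \cap A$ relative to $F$.
Let $h \in H$. By (R4), $h = ul$, where $u \in U_x$ and $l$ fixes $-x$. As $h$
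and $u$ both fix a neighbourhood of $x$ in $F$, so does $l$. The fixed point
set of $l$ is a convex cone containing this neighbourhood and $-x$, so it
contains $F$. Thus $H \subseteq U_x Z(F)$. For large $t$ we have
$U_{tx,1} = U_x$, so $(A,F,tx)$ is adapted. Now apply (i).

(iii). Let $(A,F,x)$ be adapted. If $\alpha(x) \leq 1$ for all roots $\alpha$,
then $U_{x,1} = 1$ and $F \subseteq C$. Then $\Delta^H$ is cr by Theorem
\ref{thm:BL}(i), contrary to assumption. So $\alpha(x) > 1$ for some root
$\alpha$, and hence $|x| > 1/\max_{\alpha \in \Phi} \|\alpha\|$.
\end{proof}

The next result is the main step.

\begin{prop} \label{prop:transport}
Let $(A,F,x)$ be generic and adapted, and let $y \in C$. Then there exists
$u \in P_x$ such that $y \in uF$ and $(uA,uF,x+y)$ is adapted.
\end{prop}

\begin{proof}
We first move $y$ into $F$. Let $c$ be a chamber of $A$ containing $x$, and
let $z$ be an interior point of $c$. By genericity and Lemma
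\ref{lem:adapted}(i), some neighbourhood $O$ of $x$ in $F$ lies in $c \cap C$.
By (R4), there is $u_0 \in U_z$ such that the apartment $u_0A$ contains $c$
and $y$. As $u_0$ fixes $c$ pointwise, the span of $O$ in $u_0A$ is $u_0F$.
The convex cone $C \cap u_0A$ contains $O$ and $y$ and has dimension at most
$n$. Hence $y \in u_0F$. Write $y = u_0y_0$ with $y_0 \in F$.

By Lemma \ref{lem:filtration}(ii), we have $u_0 = uu^+$, where
$u \in U_z \cap U_{-y_0}$ and $u^+$ fixes $y_0$. Therefore
\begin{equation} \label{eq:u}
y = uy_0, \qquad u \in P_x \cap U_{-y_0}.
\end{equation}

Now let $h \in H$, and write $h = vl$ with $v \in U_{x,1}$ and $l \in Z(F)$.
Since $l$ fixes $x$ and $-y_0$, it normalizes $P_x \cap U_{-y_0}$. So
\eqref{eq:u} gives
\[
w := u^{-1}lul^{-1} \in P_x \cap U_{-y_0}.
\]
As $U_{x,1}$ is normal in $P_x$, we obtain
\[
u^{-1}hu = (u^{-1}vu)\,w\,l = w\,v'\,l
\]
for some $v' \in U_{x,1}$. By Lemma \ref{lem:filtration}(ii), we can write
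$v' = v^-v^+$, with $v^- \in U_{-y_0}$ and $v^+ \in U_{x+y_0,1} \cap P_{y_0}$.

The element $u^{-1}hu$ fixes $y_0$, because $h$ fixes $y$. The elements $v^+$
and $l$ also fix $y_0$. Hence so does $wv^-$. But $wv^-$ belongs to
$U_{-y_0}$, which acts freely on the points opposite $-y_0$, by (R4). We
conclude that $wv^- = 1$ and $u^{-1}hu = v^+l$.

As $u$ does not depend on $h$, this shows that
$u^{-1}Hu \subseteq U_{x+y_0,1}Z(F)$. Finally, $u(x+y_0) = x+y$, so
conjugation by $u$ yields $H \subseteq U_{x+y,1}Z(uF)$.
\end{proof}

\begin{cor} \label{cor:irreducible}
The set $\Delta^H$ has circumradius at most $\pi/2$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:adapted}, $K$ is a non-empty subset of $C$ which is bounded
away from $0$. By Proposition \ref{prop:transport} and Lemma
\ref{lem:adapted}(i), $K + C$ lies in the closure of $K$. So Lemma
\ref{lem:criterion} applies.
\end{proof}

\subsection{The general case}
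Buildings of small rank and the dualities in type $F_4$ are handled by a
well-known observation, cf.\ \cite[\S 1]{RC1}.

\begin{lem} \label{lem:tree}
Let $H$ act simplicially and isometrically on a spherical building $\Delta$.
If $\Delta^H$ has dimension at most $1$ and is not cr, then it has
circumradius at most $\pi/2$.
\end{lem}

\begin{proof}
The geodesics to a point without an opposite contract the graph $\Delta^H$, so
it is a tree. An arc in this tree is a local geodesic in $\Delta$. Suppose
that some arc, starting at $x$, has length greater than $\pi$. Its point $x'$
at length $\pi$ is opposite $x$. Let $x''$ be a slightly later point of the
arc, lying in a common cell with $x'$. Then $x$, $x'$ and $x''$ lie in an
apartment, so $d(x,x'') < \pi$. By convexity, $\Delta^H$ contains a second arc
from $x$ to $x''$, which is impossible. So $\Delta^H$ is a tree of diameter at
most $\pi$, and the result follows.
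\end{proof}

The reduction to a single factor in the next proof is the metric counterpart
of the reduction to simple components in \cite[\S 2]{BHMR}.

\begin{thm} \label{thm:fixed}
Let $H$ be a group of isometries of a spherical building $\Delta$, and suppose
that $\Delta^H$ is not completely reducible. Then there exists
$\xi \in \Delta^H$, fixed by every isometry of $\Delta^H$, such that
$d(\xi,y) \leq \pi/2$ for all $y \in \Delta^H$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:BL}(ii), it is enough to bound the circumradius.

Assume first that $\Delta$ is thick and irreducible, so that its isometries
are simplicial. If the rank is at most $2$, then Lemma \ref{lem:tree} applies.
If the rank is at least $3$ and $H \subseteq \Gamma$, then Corollary
\ref{cor:irreducible} applies. Otherwise $\Delta$ has type $F_4$ and some
$h \in H$ reverses the diagram. Then $h$ has at most two orbits on the
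vertices of any simplex that it stabilizes. So $\dim \Delta^H \leq 1$, and
Lemma \ref{lem:tree} applies again.

Now let $\Delta$ be arbitrary. After discarding the walls along which it does
not branch, $\Delta$ is the join of a round sphere and of thick irreducible
buildings, and this decomposition is determined by the metric
\cite[\S\S 3.3, 3.7]{KL1}. So
\[
X = E \times X_1 \times \dots \times X_s,
\]
where $H$ acts linearly on the Euclidean space $E$ and permutes the $X_i$. Let
$I$ be a set of representatives of the $H$-orbits on $\{1,\dots,s\}$. For
$i \in I$, let $H_i$ be the stabilizer of $i$, and put $m_i = [H:H_i]$.
Projection gives a bijection
\[
X^H \longrightarrow E^H \times \prod_{i \in I} X_i^{H_i}.
\]
It respects sums, and for $x,y \in X^H$ we have
\begin{equation} \label{eq:product}
\langle x,y \rangle = \langle x_E,y_E \rangle
+ \sum_{i \in I} m_i \langle x_i,y_i \rangle.
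\end{equation}
Since $E^H$ is a linear subspace and $\Delta^H$ is not cr, some $X_i^{H_i}$
contains a point with no opposite in $X_i^{H_i}$. By the irreducible case,
there exists $0 \neq \xi_i \in X_i^{H_i}$ with
$\langle \xi_i,y_i \rangle \geq 0$ for all $y_i \in X_i^{H_i}$. Let
$x \in X^H$ correspond to the tuple with $i$th entry $\xi_i$ and all other
entries $0$. By \eqref{eq:product}, every point of $\Delta^H$ is within
$\pi/2$ of $x/|x|$.
\end{proof}

\section{Subcomplexes in simply laced type}
\label{sec:ADE}

In this section $\Delta$ is a spherical building, not necessarily thick or
irreducible, whose Weyl group is that of a simply laced root system. Thus each
apartment $A$ carries a root system $\Phi(A)$ of linear forms, and
$\alpha(\beta^\vee) \in \{0,\pm 1\}$ whenever $\alpha \neq \pm\beta$. No root
groups are needed. Put
\[
B_A = \{ v \in A \mid |\alpha(v)| \leq 1 \text{ for all } \alpha \in \Phi(A) \}.
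\]
The hypothesis on the type enters only through the following lemma.

\begin{lem} \label{lem:ball}
Let $\beta,\gamma \in \Phi(A)$ with $\beta \neq \pm\gamma$. Then there exists
$v \in B_A$ with $\gamma(v) = 0$ and $\beta(v) = -1$.
\end{lem}

\begin{proof}
If $\gamma(\beta^\vee) = 0$, take $v = -\frac12\beta^\vee$. Otherwise $\beta$
and $\gamma$ generate a subsystem of type $A_2$. Let $\delta = s_\gamma\beta$,
so that $\beta(\delta^\vee) = \delta(\beta^\vee) = 1$, and take
$v = -\frac13(\beta^\vee + \delta^\vee)$. This vector is fixed by $s_\gamma$,
and $\beta(v) = \delta(v) = -1$. Every root $\alpha$ other than $\pm\beta$ and
$\pm\delta$ satisfies $|\alpha(v)| \leq \frac23$.
\end{proof}

Let $\Sigma$ be a convex subcomplex containing a chamber, with cone $C$. If
$C \cap A$ contains a chamber, then it is a convex union of cells with
non-empty interior. Hence it is a union of chambers and is the intersection of
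the half-apartments $\{\beta \geq 0\}$ containing it. It follows that every
point of $C$ lies in a chamber of $C$, and that $C$ contains every minimal
gallery between two of its chambers.

\begin{lem} \label{lem:flip}
Let $x \in A$ with $x + B_A \subseteq C$. Let $D$ be a half-apartment of $A$
containing $x$, and let $A'$ be an apartment containing $D$ such that
$C \cap A' \not\subseteq D$. Then $x + B_{A'} \subseteq C$.
\end{lem}

\begin{proof}
The set $C \cap D$ has non-empty interior, so $C \cap A'$ contains a chamber.
It therefore suffices to show that $\beta(x) \geq 1$ for each
$\beta \in \Phi(A')$ which is non-negative on $C \cap A'$.

Write $D = \{\gamma \geq 0\}$ with $\gamma \in \Phi(A')$. Then $\gamma$ takes
both signs on $C \cap A'$, so $\beta \neq \pm\gamma$. Choose $v \in B_{A'}$ as
in Lemma \ref{lem:ball}. Then $v \in D$. The isomorphism $A' \to A$ which
fixes $D$ maps $B_{A'}$ onto $B_A$, so $v \in B_A$. Thus $x+v \in C \cap D$,
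and $0 \leq \beta(x+v) = \beta(x) - 1$.
\end{proof}

\begin{prop} \label{prop:gallery}
Let $x \in A$ with $x + B_A \subseteq C$, and let $y \in C$. Then there is an
apartment $A'$ containing $x$ and $y$ such that $x + B_{A'} \subseteq C$.
\end{prop}

\begin{proof}
Let $c_0$ be a chamber of $A$ containing $x$. Its interior meets $x + B_A$, so
$c_0 \subseteq C$. Choose a minimal gallery $c_0,\dots,c_r$ in $C$ with
$y \in c_r$. Starting from $A_0 = A$, we construct apartments $A_i$ containing
$c_0$ and $c_i$ such that $x + B_{A_i} \subseteq C$.

Given $A_i$ with $i < r$, let $D$ be the half-apartment of $A_i$ which
contains $c_i$ and has the panel $c_i \cap c_{i+1}$ in its boundary. As the
gallery is minimal, $c_i$ is the projection of $c_0$ to this panel. Hence
$c_0 \subseteq D$. A half-apartment and a chamber with a panel in its boundary
always lie in a common apartment, so we may choose $A_{i+1}$ containing $D$
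and $c_{i+1}$. The chamber $c_{i+1}$ lies in $C$ but not in $D$. Lemma
\ref{lem:flip} now gives $x + B_{A_{i+1}} \subseteq C$. Finally, take
$A' = A_r$.
\end{proof}

\begin{thm} \label{thm:ADE}
Suppose that $\Sigma$ is not completely reducible. Then there exists
$\xi \in \Sigma$, fixed by every isometry of $\Sigma$, such that
$d(\xi,y) \leq \pi/2$ for all $y \in \Sigma$.
\end{thm}

\begin{proof}
Let $K$ be the set of points $x$ such that $x + B_A \subseteq C$ for some
apartment $A$ containing $x$. A large multiple of an interior point of a
chamber of $C$ lies in $K$, so $K$ is non-empty.

Let $x \in K$ and let $A$ be such an apartment. If $|\alpha(x)| < 1$ for all
$\alpha \in \Phi(A)$, then $x + B_A$ is a neighbourhood of $0$ in $A$. Then
$A \subseteq C$, and $\Sigma$ is cr by Theorem \ref{thm:BL}(i), a
contradiction. Hence $K$ is bounded away from $0$.

Let $y \in C$, and choose $A'$ as in Proposition \ref{prop:gallery}. Since
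$C \cap A'$ is a convex cone, it contains $x + y + B_{A'}$. So
$K + C \subseteq K$. The result follows from Lemma \ref{lem:criterion} and
Theorem \ref{thm:BL}(ii).
\end{proof}

\section{Consequences}
\label{sec:cons}

The bound passes to convex subsets of the same dimension, which need not be
polyhedral. This gives further cases of the strong Centre Conjecture
considered in \cite{BMRstrong}.

\begin{cor} \label{cor:subsets}
Let $\Sigma$ be one of the non-cr sets in Theorems \ref{thm:fixed} and
\ref{thm:ADE}, and let $\Sigma' \subseteq \Sigma$ be closed and convex with
$\dim \Sigma' = \dim \Sigma$. Then $\Sigma'$ has circumradius at most $\pi/2$,
and its isometry group fixes a point.
\end{cor}

\begin{proof}
Let $C' \subseteq C$ be the corresponding cones, and let $\xi \in \Sigma$ be
the point given by the theorem. Choose a cell $\tau$ with
$\dim (C' \cap \tau) = \dim C$. In an apartment containing $\tau$ and $\xi$,
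the point $\xi$ lies in the span of $C' \cap \tau$, by the definition of
$\dim C$. So the non-negative function $\langle \xi,\cdot \rangle$ is not
identically zero on $C'$, and
$K = \{x \in C' \mid \langle \xi,x \rangle \geq 1\}$ is non-empty. The
function $-\langle \xi,\cdot \rangle$ is a Busemann function on $X$, hence
convex. As it is positively homogeneous, we have
$\langle \xi,x+y \rangle \geq \langle \xi,x \rangle + \langle \xi,y \rangle$,
so $K + C' \subseteq K$. Now apply Lemma \ref{lem:criterion} and Theorem
\ref{thm:BL}(ii).
\end{proof}

We return to reductive groups.

\begin{cor} \label{cor:obtuse}
Let $G$ be a possibly non-connected reductive group over a field $k$, and let
$\Delta$ be the building of parabolic $k$-subgroups of $G^0$. For any group
$H$ of automorphisms of $\Delta$, the following are equivalent:
\begin{itemize}
\item[(i)] every $H$-stable parabolic $k$-subgroup of $G^0$ has an $H$-stable
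opposite;
\item[(ii)] for every $x \in \Delta^H$ there exists $y \in \Delta^H$ with
$d(x,y) > \pi/2$.
\end{itemize}
If $k$ is algebraically closed and $H$ is a subgroup of $G$, acting by
conjugation, then these conditions hold if and only if $H$ is $G$-completely
reducible.
\end{cor}

\begin{proof}
An $H$-stable simplex has an $H$-fixed barycentre. Also, an interior point of
a simplex has exactly one opposite in each opposite simplex. So (i) says that
$\Delta^H$ is cr, which is equivalent to (ii) by Theorem \ref{thm:fixed}.

For the last assertion, recall that the opposites of a parabolic subgroup $Q$
of $G^0$ correspond bijectively to its Levi subgroups. If $H$ is $G$-cr and
normalizes $Q$, then $H$ lies in an R-Levi subgroup of the R-parabolic
subgroup $N_G(Q)$ \cite[Prop.\ 6.1]{BMR}. Hence $H$ normalizes a Levi subgroup
of $Q$. Conversely, suppose that (i) holds and that $H$ lies in an R-parabolic
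subgroup $P$. Then $H$ normalizes a Levi subgroup $M$ of $P^0$, and $N_P(M)$
is an R-Levi subgroup of $P$ by \cite[\S 2]{BHMR}.
\end{proof}

\section{Examples}
\label{sec:ex}

The first example shows that $\pi/2$ cannot be improved, and illustrates the
non-algebraic actions covered by Theorem \ref{thm:fixed}.

\begin{exmp} \label{ex:difference}
Let $k = \CC(t)$, and let $\sigma$ be the automorphism $t \mapsto t+1$. Let
$G$ be a split simple group of rank at least $2$, with standard apartment $A$,
standard chamber $c$, root homomorphisms $u_\alpha$ defined over $\CC$ and
highest root $\theta$. Consider the automorphism $h = u_\theta(1/t)\sigma$ of
the building of $G$ over $k$. It fixes the half-apartment $\{\theta \geq 0\}$
pointwise.

The chambers opposite $c$ are parametrized by the elements
$v = \prod_{\alpha > 0} u_\alpha(b_\alpha)$, and $h$ fixes $v(-c)$ if and only
if $u_\theta(1/t)\sigma(v) = v$. This forces
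$b_\theta - \sigma(b_\theta) = 1/t$. There is no solution in $k$, because the
residues of the left-hand side at the finite poles add up to $0$. So the fixed
point set of $h$ is not cr. It contains opposite points, so its circumradius
is exactly $\pi/2$.

The equation does have a meromorphic solution, namely minus the digamma
function. Over the field of meromorphic functions $h$ is therefore conjugate
to $\sigma$, which fixes $A$, and its fixed point set becomes cr. Thus the
failure of complete reducibility does not survive extension of scalars.
\end{exmp}

The second example shows that the argument of Section \ref{sec:ADE} needs a
simply laced root system.

\begin{exmp} \label{ex:B2}
In a thick generalized quadrangle, take three edges $e_1,e_2,e_3$ at a vertex
$p$, and prolong each of $e_1$ and $e_2$ by one more edge. The resulting tree
$\Sigma$ is convex and not cr. Choose coordinates in which the roots are
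$\pm x_1 \pm x_2$, $\pm 2x_1$, $\pm 2x_2$ and $p = (1,0)$, and let
$x = (\frac12,0)$.

For an apartment $A$ containing the two long branches, we have
$C \cap A = \{x_1 \geq 0\}$, so $x + B_A \subseteq C$. If $A'$ contains $e_3$,
say on the side $x_2 \geq 0$, then $x_1 - x_2$ is non-negative on $C \cap A'$
and has value $\frac12$ at $x$. So $x + B_{A'} \not\subseteq C$, and
Proposition \ref{prop:gallery} fails. The same tree, centred at a vertex of
the other type, rules out the dual choice of root system.
\end{exmp}

\end{document}
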